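\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\str}{\mathfrak{str}}
\newcommand{\cR}{\mathcal R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\veps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\newenvironment{thm}{{\bf Theorem.\ }\em}{\par\medskip}
\newenvironment{prop}{{\bf Proposition.\ }\em}{\par}
\newenvironment{lem}{{\bf Lemma.\ }\em}{\par}

\begin{document}
\setcounter{section}{-1}

\title[A short proof of the denominator identity]
{A short proof of the denominator identity for affine Lie superalgebras
with zero dual Coxeter number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the Gorelik--Reif denominator identity for non-twisted affine
Lie superalgebras with zero dual Coxeter number from Liouville's theorem,
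by induction on the rank.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\fg$ be one of the complex Lie superalgebras $\fgl(n|n)$,
$D(n+1|n)=\mathfrak{osp}(2n+2|2n)$, $D(2,1,a)$. In the classification of
V.~Kac~\cite{K1} these are the cases in which the dual Coxeter number
vanishes. Fix a Cartan subalgebra $\fh$ and a set of positive roots
$\Delta_+=\Delta_{0+}\sqcup\Delta_{1+}$ in the root system
$\Delta=\Delta_0\sqcup\Delta_1$; the index records the parity.
The Weyl denominators of $\fg$ and of its non-twisted affinization are
$$
R=\frac{\prod_{\alpha\in\Delta_{0+}}(1-e^{-\alpha})}
{\prod_{\alpha\in\Delta_{1+}}(1+e^{-\alpha})},\qquad
\hat R=R\,\prod_{l=1}^{\infty}(1-q^l)^{\dim\fh}\,
\frac{\prod_{\alpha\in\Delta_0}(1-q^le^{-\alpha})}
{\prod_{\alpha\in\Delta_1}(1+q^le^{-\alpha})}.
$$
Here $q=e^{-\delta}$, where $\delta$ is the minimal imaginary root. For our
algebras the affine Weyl vector $\hat\rho$ may be taken equal to
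$\rho=\frac12\sum_{\Delta_{0+}}\alpha-\frac12\sum_{\Delta_{1+}}\alpha$.

An affine denominator identity expresses $\hat Re^{\hat\rho}$ through the
translates of $Re^{\hat\rho}$. Such identities for superalgebras were
formulated by V.~Kac and M.~Wakimoto~\cite{KW}. They were established
in~\cite{KW},~\cite{G1} for non-zero dual Coxeter number, in~\cite{Z} for the
strange series $Q(n)$, and in~\cite{G2} for $\fgl(2|2)$. The identity for
all algebras with zero dual Coxeter number was found and proved by
M.~Gorelik and S.~Reif~\cite{GR}. The purpose of this note is to give a
simpler proof of their result.

To state it, let $\Delta'$ be the following component of $\Delta_0$: either
copy of $A_{n-1}$ for $\fgl(n|n)$, the component $C_n$ for $D(n+1|n)$, and any
copy of $A_1$ for $D(2,1,a)$. Let $\hat W'=W'\ltimes T'$ be its affine Weyl
group, $T'$ being the group of translations (\cite{K2}, Chapter~6).
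Write $(u)_\infty:=\prod_{l\geq0}(1-q^lu)$ and put
\begin{equation}\label{f}
f:=\begin{cases}
\dfrac{(qs)_\infty\,(q/s)_\infty}{(q)_\infty^2}
 &\text{for }\fgl(n|n),\text{ where } s:=(-1)^ne^{\str},\\[3mm]
(q)_\infty^{-1}&\text{for }D(n+1|n)\text{ and }D(2,1,a),
\end{cases}
\end{equation}
where $\str\in\fh^*$ is the supertrace.

\subsubsection{}\label{main}
\begin{thm}
For every choice of $\Delta_+$ one has
\begin{equation}\label{denom}
f\cdot\hat Re^{\hat\rho}=\sum_{t\in T'}t(Re^{\hat\rho}).
\end{equation}
This holds in the algebra $\cR$ of formal series (see Section~\ref{algR}),
each monomial occurring in only finitely many summands. It also holds as an
identity of functions for $0<|q|<1$, the series converging absolutely and
locally uniformly away from the poles of its terms.
\end{thm}

\subsection{}
The proof in~\cite{GR} studies the \emph{quotient} of the two sides.
Its support is determined by means of the Casimir operator, the denominator
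identity for $\fg$ (\cite{KW},~\cite{G3}) and an analysis of regular
$\hat W'$-orbits; after that, $f$ is computed by a separate specialization for
each series.

We study the \emph{difference} of the two sides, and let one variable move in
the direction of a coroot of $\Delta'$. This gives an odd elliptic function
with at most simple poles. Its residues are multiples of the same difference
for $n-1$, so they vanish by induction. The function is therefore constant and,
being odd, zero. The argument is the same for both series. It uses no
representation theory, no finite or affine denominator identity, and no
summation or determinant formula. The factor $f$ requires no computation: it is
the ratio $R/\hat R$ for $\fgl(1|1)$ or for $D(1|0)=\mathfrak{so}(2)$, and the
induction leaves it unchanged. This explains P.~Etingof's observation,
recorded in~\cite{GR}, that $f$ can be read off from degenerate cases.

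Comparing poles of elliptic functions is a classical method. The closest
precedent for denominator identities is D.~Zagier's proof for $Q(n)$ by
elliptic functions~\cite{Z}; H.~Rosengren~\cite{R} later derived the
identities used there from the determinant of Frobenius~\cite{F}.
In~\cite{G2}, Liouville's theorem completes the proof for $\fgl(2|2)$ once a
support argument has reduced the quotient to a function of $q$ and $e^{\str}$.
Poles along odd roots are used in~\cite{GK} in the study of character
formulas. Our passage from $n$ to $n-1$ is the one made by the
Duflo--Serganova functor~\cite{DS}, though we need only a cancellation of
factors. No result of these papers is used below.

\section{Preliminary}

In this section we fix coordinates and rewrite~(\ref{denom}) in them.

\subsection{Root systems}\label{roots}
We distinguish two cases:
$$
\begin{array}{lll}
\text{(A)} & \fg=\fgl(n|n),\ n\geq1, & m:=n;\\
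\text{(D)} & \fg=D(n+1|n),\ n\geq0, & m:=n+1.
\end{array}
$$
The space $\fh^*$ has a basis $\veps_1,\dots,\veps_m,\delta_1,\dots,\delta_n$.
Following~\cite{GR}, we order it as
$\veps_1,\delta_1,\veps_2,\delta_2,\dots$ and call \emph{standard} the
following set of positive roots: all $\xi-\eta$ in case (A), and all
$\xi\pm\eta$ and $2\delta_j$ in case (D), where $\xi,\eta$ are basis vectors
and $\xi$ precedes $\eta$. A root is odd if it involves both an $\veps_i$
and a $\delta_j$. For the standard choice,
$\rho=-\frac12\str=-\frac12\sum_i(\veps_i-\delta_i)$ in case (A), and $\rho=0$
in case (D).

We let $\Delta'$ consist of the roots in the span of the $\delta_j$.
In case (A) the other choice is obtained by the symmetry
$\veps_i\leftrightarrow\delta_i$ of $\Delta$, which preserves $f$.

The roots of $D(2,1,a)$ are $\pm2\gamma_i$ and
$\pm\gamma_1\pm\gamma_2\pm\gamma_3$ for an orthogonal basis
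$\gamma_1,\gamma_2,\gamma_3$, numbered so that $\Delta'=\{\pm2\gamma_1\}$.
Putting $\delta_1=\gamma_1$, $\veps_1=\gamma_2+\gamma_3$,
$\veps_2=\gamma_2-\gamma_3$ identifies the roots and the action of $T'$ with
those for $D(2|1)$. Thus this algebra is covered by case (D).

\subsection{Coordinates}\label{coord}
Set $x_i:=e^{-\veps_i}$ and $y_j:=-e^{-\delta_j}$; in case (A) this gives
$s=\prod_j y_j/x_j$. The group $T'$ acts on $\fh^*\oplus\CC\delta$ by
$\lambda\mapsto\lambda-\langle\lambda,\mu\rangle\delta$, where $\mu$ runs
through the coroot lattice of $\Delta'$. Hence it consists of the substitutions
$$
t_k:\ y_j\mapsto q^{k_j}y_j,\qquad k\in L:=
\begin{cases}
\{k\in\ZZ^n\mid \sum_j k_j=0\}&\text{in case (A)},\\
\ZZ^n&\text{in case (D)},
\end{cases}
$$
which fix $q$ and the $x_i$. The functions $f$, $\hat R$ and $t_kR$ are
holomorphic on the open set
$$
\Omega:=\{(q,x,y)\in(\CC^*)^{1+m+n}\mid\ |q|<1,\ \
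q^le^{-\beta}\neq-1\ \text{ for all } l\in\ZZ,\ \beta\in\Delta_1\}.
$$

Replacing a positive root by its negative changes $Re^\rho$ at most by a sign,
and does not change $\hat R/R$. Moreover, the standard $\rho$ is fixed by $T'$.
\emph{From now on $R,\hat R,\rho$ refer to the standard choice.}
Then~(\ref{denom}), for any $\Delta_+$, is obtained on multiplying by
$\pm e^\rho$ the identity
\begin{equation}\label{denomR}
f\hat R=\sum_{k\in L}t_kR.
\end{equation}

Put $X_i:=x_i$, $Y_j:=Z_j:=y_j$ in case (A), and $X_i:=x_i+x_i^{-1}$,
$Y_j:=y_j+y_j^{-1}$, $Z_j:=y_j-y_j^{-1}$ in case (D). The equalities
$1-u/v=(v-u)/v$ and $(1-u/v)(1-uv)=u(u+u^{-1}-v-v^{-1})$ turn the definition
of $R$ into
\begin{equation}\label{R}
R=\pm Z_1\cdots Z_n\,
\frac{\prod_{i<j\leq m}(X_i-X_j)\ \prod_{i<j\leq n}(Y_i-Y_j)}
{\prod_{i\leq m,\,j\leq n}(X_i-Y_j)}.
\end{equation}

\subsection{Algebra $\cR$}\label{algR}
For an arbitrary $\Delta_+$, the set $\hat\Delta_+$ of positive affine roots
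consists of $\Delta_+$ and all $\alpha+l\delta$ with
$\alpha\in\Delta\cup\{0\}$, $l\geq1$. The algebra $\cR$ consists of the formal
sums $\sum b_\nu e^\nu$, $b_\nu\in\mathbb Q$, supported in finitely many sets
of the form $\lambda-\ZZ_{\geq0}\hat\Delta_+$. One regards $f\hat R$ and
$t_kR$ as elements of $\cR$ by expanding each factor
$(1+e^{\pm\gamma})^{-1}$, $\gamma\in\hat\Delta_+$, as a geometric series in
$e^{-\gamma}$. All the resulting coefficients are integers.

\section{Proof}

The proof of Theorem~\ref{main} has four steps.

1) In Section~\ref{step1} we show that the series in~(\ref{denomR})
converges on $\Omega$.

2) In Section~\ref{step2} we relate the denominators for $n$ and $n-1$ and
find the symmetries of the two sides.

3) In Section~\ref{step3} we prove~(\ref{denomR}) on $\Omega$ by induction.

4) In Section~\ref{step4} we pass to $\cR$ by taking Fourier coefficients.

\subsection{Step 1}\label{step1}
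Write $\|k\|:=\sum_j|k_j|$.

\subsubsection{}\label{conv}
\begin{lem}
On each compact set $K\subset\Omega$ one has $|t_kR|\leq C|q|^{\|k\|/2}$ for
all $k\in L$. Hence $\sum_k t_kR$ converges absolutely and uniformly on $K$.
\end{lem}

\begin{proof}
The letter $C$ stands for positive constants depending only on $K$.
For $l\in\ZZ$ put $M_l:=\max(1,|q|^l)$ in case (A) and $M_l:=|q|^{-|l|}$ in
case (D). Then on $K$
\begin{equation}\label{bounds}
|t_k(Y_i-Y_j)|\leq CM_{k_i}M_{k_j},\qquad
|t_k(X_i-Y_j)|\geq C^{-1}M_{k_j}.
\end{equation}
The first bound holds since $|t_kY_j|\leq CM_{k_j}$ and $M_l\geq1$. For the
second, note that $|t_k(X_i-Y_j)|/M_{k_j}$ is a positive continuous function
on $K$ for each value of $k_j$, and that it tends uniformly to one of
$|x_i|$, $|y_j|$, $|y_j|^{-1}$ as $k_j\to\pm\infty$.

By~(\ref{bounds}), the image under $t_k$ of the fraction in~(\ref{R}) is
bounded by $C\prod_jM_{k_j}^{\,n-1-m}$. The product $Z_1\cdots Z_n$ is fixed
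by $t_k$ in case (A), and its image is bounded by $C\prod_jM_{k_j}$ in case
(D). In both cases $|t_kR|\leq C\prod_jM_{k_j}^{-1}$. The last product equals
$|q|^{\|k\|/2}$ in case (A), because $\sum_jk_j=0$, and $|q|^{\|k\|}$ in
case (D).
\end{proof}

Thus we have a holomorphic function on $\Omega$,
$$F:=f\hat R-\sum_{k\in L}t_kR.$$

\subsection{Step 2}\label{step2}
Assume that $L\neq0$, that is, $n\geq2$ in case (A) and $n\geq1$ in case (D).
The roots involving neither $\veps_1$ nor $\delta_1$ form the root system of
the preceding algebra of the same series. We mark the objects attached to that
algebra by $\flat$; its variables are $q$ and $x_i,y_j$ with $i,j>1$.

The function $\theta(u):=(u)_\infty(q/u)_\infty$ has simple zeros at the
points of $q^{\ZZ}$ and no other zeros. Directly from the product,
\begin{equation}\label{theta}
\theta(qu)=-u^{-1}\theta(u),\qquad
\lim_{u\to1}\frac{\theta(u)}{1-u}=(q)_\infty^2 .
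\end{equation}
By definition,
$\hat R=(q)_\infty^{m+n}\prod_{\Delta_{0+}}\theta(e^{-\alpha})\big/
\prod_{\Delta_{1+}}\theta(-e^{-\alpha})$.
Collecting the roots which involve $\veps_1$ or $\delta_1$, we get
\begin{equation}\label{rec}
\hat R=\hat R^\flat\cdot\frac{(q)_\infty^2}{\theta(x_1/y_1)}\cdot
\frac{G(y_1)}{G(x_1)},
\end{equation}
where, in cases (A) and (D) respectively,
$$
G(u):=\frac{\prod_{j>1}\theta(u/y_j)}{\prod_{i>1}\theta(u/x_i)},\qquad
G(u):=\theta(uy_1)\,\frac{\prod_{j>1}\theta(u/y_j)\theta(uy_j)}
{\prod_{i>1}\theta(u/x_i)\theta(ux_i)}.
$$
The same formula relates $R$ to $R^\flat$, if $\theta(u)$ is replaced by $1-u$
and $(q)_\infty$ by $1$.

\subsubsection{}\label{sym}
\begin{lem}
The function $F$ is $T'$-invariant. It changes sign under a transposition of
two of the $x_i$, under a transposition of two of the $y_j$ and, in case
{\rm (D)}, under $y_1\mapsto y_1^{-1}$.
\end{lem}

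\begin{proof}
All these substitutions preserve $\Omega$ and $f$. Each of the listed
involutions changes the sign of $R$, by~(\ref{R}). It also permutes $\Delta_0$
and $\Delta_1$, so it fixes $\hat R/R$, and it normalizes $T'$. Hence it
changes the sign of $F$.

The sum $\sum_kt_kR$ is clearly $T'$-invariant, so it remains to consider
$\hat R$. Let $\tau_j$ be the substitution $y_j\mapsto qy_j$.
By~(\ref{theta}), $\tau_1$ multiplies the factors of~(\ref{rec}) as follows:
$$
\begin{array}{c|ccc|c}
 &1/\theta(x_1/y_1)&G(y_1)&1/G(x_1)&\text{product}\\ \hline
\text{(A)}&-qy_1/x_1&\prod_{j>1}y_j/x_j&1&-qs\\
\text{(D)}&-qy_1/x_1&q^{-1}y_1^{-4}\cdot y_1^{-2(n-1)}\cdot y_1^{2n}
 &-x_1y_1&1
\end{array}
$$
Since $\hat R$ is antisymmetric and $s$ is symmetric in the $y_j$, for every
$j$ we obtain $\tau_j\hat R=-qs\hat R$ in case (A) and $\tau_j\hat R=\hat R$
in case (D). The group $T'$ is generated by the $\tau_i^{-1}\tau_j$ in the
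first case and by the $\tau_j$ in the second, so it fixes $\hat R$.
\end{proof}

\subsection{Step 3}\label{step3}
We come to the main point.

\subsubsection{}\label{zero}
\begin{prop}
One has $F=0$ on $\Omega$.
\end{prop}

\begin{proof}
For $\fgl(1|1)$ and $D(1|0)$ one has $L=0$, and $\hat R/R$ is, by definition,
$(q)_\infty^2/\bigl((qs)_\infty(q/s)_\infty\bigr)$ and $(q)_\infty$
respectively. So $F=f\hat R-R=0$. Now let $L\neq0$ and assume that $F^\flat=0$.

Call a tuple of non-zero numbers \emph{generic} if no non-trivial Laurent
monomial in them equals $1$. Generic points lie in $\Omega$ and are dense
there, so it suffices to prove that $F$ vanishes at a generic point $(q,x,b)$.
For $z\in\CC^*$ put
$$
\begin{array}{lll}
y(z):=(z,\,c/z,\,b_3,\dots,b_n), & c:=b_1b_2 &\text{in case (A)},\\
y(z):=(z,\,b_2,\dots,b_n), & c:=1 &\text{in case (D)},
\end{array}
$$
so that $y(b_1)=b$. The function $\phi(z):=F(q,x,y(z))$ is holomorphic on
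$\CC^*$ outside the discrete set
$P:=\{q^lx_i,\ q^lc/x_i\mid l\in\ZZ,\ i\leq m\}$. By Lemma~\ref{sym},
\begin{equation}\label{phi}
\phi(qz)=\phi(z),\qquad \phi(c/z)=-\phi(z).
\end{equation}

We claim that the singularity of $\phi$ at $z=x_1$ is removable. At this point
$y_1=x_1$, while the tuple $(q,x,y_2,\dots,y_n)$ is generic. So the only
factor of $\hat R$, in the numerator or the denominator, which vanishes there
is $\theta(x_1/y_1)$. Likewise, the only vanishing factor of $t_kR$ is
$1-x_1/y_1$ if $k_1=0$, and there is none if $k_1\neq0$. Furthermore,
$y_1=x_1$ gives $G(y_1)/G(x_1)=1$ and $f=f^\flat$. By~(\ref{theta}),
(\ref{rec}) and its analogue for $R$, the following functions of $z$ are
therefore holomorphic at $x_1$, with the values
$$
\Bigl(1-\frac{x_1}{z}\Bigr)f\hat R\,\Big|_{z=x_1}=f^\flat\hat R^\flat,\qquad
\Bigl(1-\frac{x_1}{z}\Bigr)t_kR\,\Big|_{z=x_1}=
\begin{cases}t_kR^\flat&\text{if }k_1=0,\\ 0&\text{if }k_1\neq0.\end{cases}
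$$
Take a closed disc in $\CC^*$ centred at $x_1$ and containing no other point
of $P$. The series $\sum_k(1-x_1/z)\,t_kR$ converges uniformly on its boundary
by Lemma~\ref{conv}, hence on the whole disc by the maximum principle.
Since $\{k\in L\mid k_1=0\}=L^\flat$, the function $(1-x_1/z)\phi(z)$ is
holomorphic at $x_1$, and its value there is a value of $F^\flat$, namely $0$.
This proves the claim.

Permuting the $x_i$ preserves genericity and changes $\phi$ at most by a sign,
so the singularity at every $x_i$ is removable. By~(\ref{phi}), the same is
true at every point of $P$. Thus $\phi$ is holomorphic on $\CC^*$. It is
bounded, because $\phi(qz)=\phi(z)$, and so it is constant by Liouville's
theorem. As $\phi(c/z)=-\phi(z)$, the constant is zero. In particular,
$F(q,x,b)=\phi(b_1)=0$.
\end{proof}

\subsection{Step 4}\label{step4}
Let $\cR$ be defined by an arbitrary $\Delta_+$. Since $\Delta_+$ is cut out
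by a real linear functional, we can fix the moduli $|x_i|,|y_j|$ so that
$|e^{-\alpha}|<1$ for all $\alpha\in\Delta_+$. We then fix $|q|$ so small that
$|e^{-\gamma}|<1$ for all $\gamma\in\hat\Delta_+$. The points with these
moduli form a compact torus $K\subset\Omega$, on which
$\sum_{\gamma\in\hat\Delta_+}|e^{-\gamma}|<\infty$. The expansions of
$f\hat R$ and of each $t_kR$ from Section~\ref{algR} converge absolutely on
$K$, so they are the Fourier series of these functions.

By Lemma~\ref{conv} and Proposition~\ref{zero}, the series $\sum_kt_kR$
converges to $f\hat R$ uniformly on $K$. Hence the coefficient of a monomial
in $f\hat R$ is the sum of its coefficients in the $t_kR$. This is a convergent
series of integers, so only finitely many of its terms are non-zero.
Thus~(\ref{denomR}) holds in $\cR$, and Theorem~\ref{main} is proved. \qed

\section{Other forms of the identity}

Two variants of~(\ref{denom}) considered in~\cite{GR} follow at once.

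\subsection{Case $\fsl(n|n)$}
Let $n\geq2$ and restrict~(\ref{denomR}) to $e^{\str}=1$, that is, to
$s=(-1)^n$. The Cartan subalgebra of $\fsl(n|n)$ has dimension $2n-1$, so
$\hat R$ restricts to $(q)_\infty$ times the affine denominator of
$\fsl(n|n)$. Therefore~(\ref{denom}) holds for $\fsl(n|n)$ with
$$
f=(q)_\infty\ \text{ for even }n,\qquad
f=(-q)_\infty^2/(q)_\infty\ \text{ for odd }n.
$$
A set of positive roots of $\fsl(n|n)$ is cut out by a functional vanishing on
$\str$. So the torus of Step~4 can be taken inside $\{e^{\str}=1\}$, and the
identity holds for formal series as well.

\subsection{Case $\fgl(n|n)$}
Let $S:=\{\veps_i-\delta_i\}_{i=1}^n$. Cauchy's determinant formula
$$
\det\Bigl(\frac1{y_j-x_i}\Bigr)_{i,j=1}^n=
\frac{\prod_{i<j}(x_i-x_j)(y_j-y_i)}{\prod_{i,j}(y_j-x_i)}
$$
says that $R=\sum_{w\in W'}\sgn(w)\,w\bigl(\prod_j y_j/(y_j-x_j)\bigr)$.
By the second bound in~(\ref{bounds}), the translates of each of these $n!$
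terms satisfy the estimate of Lemma~\ref{conv}. Since $\rho$ is
$\hat W'$-invariant, (\ref{denomR}) becomes
$$
f\cdot\hat Re^{\rho}=\sum_{w\in\hat W'}\sgn(w)\,
w\Bigl(\frac{e^\rho}{\prod_{\beta\in S}(1+e^{-\beta})}\Bigr).
$$
This is an identity of functions and, by the argument of Step~4, an identity
in $\cR$.

\end{document}
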